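\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of symmetry for a water wave problem]{A short proof of one-dimensional symmetry for a three-dimensional water wave problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cinti, Miraglio and Valdinoci: for a weighted Dirichlet to Neumann problem in $\R^3\times(0,1)$, bounded minimizers and bounded monotone solutions depend on a single horizontal variable. The nonlinearity is only required to be $C^1$. The main point is that the energy, weighted by any nondecreasing function of the solution, decreases along monotone translations up to a boundary term. This one computation replaces both the Hamiltonian analysis of layer solutions and the local minimality of monotone solutions.
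\end{abstract}

\maketitle

\section{Introduction}

\subsection{The water wave model and its Dirichlet to Neumann operator}

This paper gives a simpler proof of the symmetry theorem of Cinti, Miraglio and Valdinoci~\cite{CMV} for a boundary reaction problem that comes from water waves.

In the model, a fluid fills the slab $\Sigma:=\R^n\times(0,1)$, with surface $\{y=0\}$ and impenetrable bottom $\{y=1\}$. Its density is $y^a$, where $a\in(-1,1)$, and its velocity potential $v=v(x,y)$ satisfies
\begin{equation}\label{main}
\begin{cases}
\mathrm{div}(y^a\nabla v)=0 & \text{in }\Sigma,\\
-\displaystyle\lim_{y\to0}y^av_y=f(v) & \text{on }\{y=0\},\\
v_y=0 & \text{on }\{y=1\}.
\end{cases}
\end{equation}
We always write $u:=v(\cdot,0)$. In terms of the Dirichlet to Neumann operator $\mathcal L_au:=-\lim_{y\to0}y^av_y$, problem~\eqref{main} is the nonlocal equation $\mathcal L_au=f(u)$ in $\R^n$.

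Throughout the paper, $a\in(-1,1)$ and $f\in C^1(\R)$ are arbitrary, and $G'=-f$.

\subsection{Relation with the conjecture of De Giorgi}

De Giorgi asked whether bounded monotone solutions of $-\Delta u=u-u^3$ are one-dimensional when $n\le8$. This was proved for $n=2$ by Ghoussoub and Gui~\cite{GG} (see also~\cite{BCN}) and for $n=3$ by Ambrosio and Cabr\'e~\cite{AC}. The latter estimate the energy by sliding the solution to infinity, under a condition on the potential. Alberti, Ambrosio and Cabr\'e~\cite{AAC} reached all nonlinearities by a different route: they proved that a monotone solution minimizes the energy among the functions lying between its limit profiles. Cabr\'e and Cinti~\cite{CC1,CC2} carried this route over to the fractional Laplacian. The recent preprints~\cite{CFFFS,LLWWWW,OAI} address the conjecture in higher dimensions. They concern the Allen--Cahn equation and are not used here.

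For problem~\eqref{main}, de la Llave and Valdinoci~\cite{DllV} treated the case $n=2$, $a=0$. The case $n=3$, $a\in(-1,1)$ was settled in~\cite{CMV} along the lines of~\cite{AAC,CC2}; see also the survey~\cite{DMV}. We show that sliding alone gives the energy estimate for every nonlinearity, once a weight is inserted in the energy.

\subsection{Variational setting}

Let $C_R:=B_R\times(0,1)$, and let $H^1(C_R,y^a)$ be the Sobolev space with weight $y^a$. We denote by $X$ the space of bounded functions on $\Sigma$ that lie in $H^1(C_R,y^a)$ for every $R$, and by $X_c$ the subspace of those that vanish for large $|x|$. The space $X$ is closed under products, positive parts and composition with $C^1$ functions.

Since $y^{-a}$ is integrable, a function $z\in X$ is absolutely continuous in $y\in[0,1]$ for a.e.~$x$, and the trace $z\mapsto z(\cdot,0)$ is continuous from $H^1(C_R,y^a)$ to $L^2(B_R)$. In integrals over subsets of $\R^n$, functions are evaluated at $y=0$. The energy and its second variation at $v$ are
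\[
\E_R(v):=\frac12\int_{C_R}y^a|\nabla v|^2+\int_{B_R}G(u),
\qquad
Q(\xi,\zeta):=\int_\Sigma y^a\nabla\xi\cdot\nabla\zeta-\int_{\R^n}f'(u)\,\xi\zeta .
\]

\begin{definition}
A \emph{bounded solution} of~\eqref{main} is a function $v\in X$ such that\footnote{This is the weak formulation used in~\cite{CMV}. Smooth test functions give the same notions, since they are dense in $X_c$: mollify in $x$, replace $y$ by $\max\{y,\e\}$, and mollify in $y$. Bounded classical solutions belong to $X$, as one sees by multiplying the equation by $v\eta(x)^2$, with $\eta$ a cut-off, and integrating over $\{y>\e\}$.}
\begin{equation}\label{weak}
\int_\Sigma y^a\nabla v\cdot\nabla\xi=\int_{\R^n}f(u)\,\xi\qquad\text{for all }\xi\in X_c .
\end{equation}
It is \emph{stable} if $Q(\xi,\xi)\ge0$ for all $\xi\in X_c$. Its trace is \emph{monotone} in the direction $e\in S^{n-1}$ if $\partial_eu\ge0$ and $\partial_eu\not\equiv0$.
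\end{definition}

This includes the strict monotonicity $\partial_eu>0$ used in~\cite{CMV}. The case $\partial_eu\equiv0$ has to be excluded, because $(\cos x_1+\cos x_2)\cosh(1-y)$ solves~\eqref{main} with $n=3$, $a=0$ and a linear $f$.

\begin{definition}
A \emph{bounded minimizer} is a function $v\in X$ such that $\E_R(v)\le\E_R(v+\xi)$ for every $R>0$ and every $\xi\in X$ vanishing outside $C_R$.
\end{definition}

Taking first and second variations, one sees that bounded minimizers are stable solutions.

\subsection{Main results}

The four statements below are due to~\cite{CMV} for $f\in C^{1,\gamma}$ with $\gamma>\max\{0,-a\}$. We prove all of them here, for $f\in C^1$. The letter $C$ denotes constants independent of $R$, and
\[
c_v:=\min\{G(s):\ \inf v\le s\le\sup v\}.
\]

\begin{theorem}\label{T:stable}
Let $v$ be a bounded stable solution of~\eqref{main} such that
\begin{equation}\label{growth}
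\int_{C_R}y^a|\nabla_xv|^2\le CR^2\qquad\text{for all }R\ge2 .
\end{equation}
Then $v(x,y)=v_0(\omega\cdot x,y)$ for some $\omega\in S^{n-1}$ and some $v_0$ that is nondecreasing in its first variable. Condition~\eqref{growth} always holds if $n=2$.
\end{theorem}

In dimension $3$, condition~\eqref{growth} comes from the next two estimates.

\begin{theorem}[\textbf{Energy of minimizers}]\label{T:min}
Every bounded minimizer satisfies $\E_R(v)-c_v|B_R|\le CR^{n-1}$ for $R\ge2$.
\end{theorem}

\begin{theorem}[\textbf{Energy of monotone solutions}]\label{T:mono}
If $n=3$, every bounded solution with monotone trace satisfies $\E_R(v)-c_v|B_R|\le CR^2$ for $R\ge2$.
\end{theorem}

Together, these results give the main theorem.

\begin{theorem}\label{T:main}
Let $n=3$, $a\in(-1,1)$ and $f\in C^1(\R)$. Let $v$ be either
\begin{itemize}
\item a bounded minimizer for~\eqref{main}, or
\item a bounded solution of~\eqref{main} whose trace is monotone in some direction.
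\end{itemize}
Then there are $\omega\in S^2$ and $v_0:\R\times(0,1)\to\R$ with
\[
v(x,y)=v_0(\omega\cdot x,y)\qquad\text{in }\R^3\times(0,1).
\]
In particular, $u$ is a function of $\omega\cdot x$ alone.
\end{theorem}

\subsection{Strategy of the proofs and comparison with earlier work}

We keep the general plan of~\cite{AC,AAC,CMV}: symmetry follows from an energy bound, and the bound for monotone solutions uses the symmetry of their two-dimensional limit profiles. The competitor in Theorem~\ref{T:min} is also the one of~\cite{AAC,CMV}. The other three steps are different.

\begin{itemize}
\item \emph{Monotone solutions.} The proof of Theorem~\ref{T:mono} in~\cite{CMV} determines the shape of $G$ from a Hamiltonian identity and a Modica-type inequality in the style of~\cite{CS}, treating $a\ge0$ and $a<0$ separately. It then obtains constrained minimality from an existence result and a uniqueness result, and ends with a discussion of cases. We replace all of this by the single identity~\eqref{derivative}, which involves a nondecreasing weight $\chi(v)$. For constant $\chi$ this is the sliding computation of~\cite{AC}, adapted to boundary reactions in~\cite{CC1}. Nonconstant weights show in addition that $G$ attains the value $c_v$ at $\sup v$, which is the information missing from the unweighted computation. We have not found this use of the weight in the literature.

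\item \emph{Stable solutions.} We construct no positive solution of the linearized problem and use no Liouville theorem for quotients. Instead, the Cauchy--Schwarz inequality for $Q$ shows that $(\partial_ev)^+$ solves the equation in the slab. This is the null-sequence argument of criticality theory~\cite{PT,P}. Savin and Valdinoci~\cite{SV} also deduce monotonicity in every direction from the second variation at $(\partial_ev)^+$.

\item \emph{Regularity.} We need only a bound on $\nabla_xv$. It follows from the maximum principle in a thin layer, in the spirit of the narrow domain principle of~\cite{BN}. Neither the H\"older and Harnack theory for degenerate equations nor the fractional Laplacian is involved.
\end{itemize}

Besides basic properties of Sobolev functions, we use only classical interior facts about weak solutions of $\mathrm{div}(\varrho\nabla z)=0$ in a ball, with $\varrho$ Lipschitz and bounded away from zero~\cite[Chapter~8]{GT}. These are the strong maximum principle, the bound $|\nabla z|\le C\sup|z|$ in the concentric ball of half the radius, and the smoothness of $z$ where $\varrho$ is smooth.

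\subsection{Organization of the paper}

Section~\ref{S:reg} contains the gradient bound. Theorem~\ref{T:stable} is proved in Section~\ref{S:stable}, Theorem~\ref{T:min} in Section~\ref{S:min}, and Theorems~\ref{T:mono} and~\ref{T:main} in Section~\ref{S:mono}.

\section{Maximum principle and gradient bound for solutions to~\eqref{main}}\label{S:reg}

We say that $z\in X$ \emph{has flux} $g\in L^\infty(\R^n)$ if $\int_\Sigma y^a\nabla z\cdot\nabla\xi=\int_{\R^n}g\,\xi$ for all $\xi\in X_c$. Such a function is smooth in the open slab. If $\eta=\eta(x)$ is Lipschitz with compact support, the choice $\xi=z\eta^2$ gives
\begin{equation}\label{cacc}
\int_\Sigma y^a|\nabla(\eta z)|^2=\int_\Sigma y^az^2|\nabla\eta|^2+\int_{\R^n}g\,z\,\eta^2 .
\end{equation}

\begin{lemma}\label{L:max}
Let $z\in X$ have flux $g$, and set $\theta(y):=y^{1-a}/(1-a)$.
\begin{itemize}
\item[(i)] If $z\le0$ on $\{y=0\}$, then $z\le0$ in $\Sigma$.
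\item[(ii)] For every $\delta\in(0,1)$, we have $\sup_\Sigma|z|\le\sup_{\{y\ge\delta\}}|z|+\theta(\delta)\|g\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b:=|x|^2+\frac{n}{1+a}(1-y^2)$. Both $b$ and $\theta$ are nonnegative solutions of $\mathrm{div}(y^a\nabla\,\cdot\,)=0$, and
\[
y^a\theta_y=1,\qquad y^ab_y=-\tfrac{2n}{1+a}\,y^{1+a}.
\]
Fix $\e>0$. The test functions below lie in $X_c$ because $b\to\infty$ as $|x|\to\infty$.

(i) Take $\beta:=\e\big(b+\frac{2n}{1+a}\theta\big)$ and $\xi:=(z-\beta)^+$. Since $\xi=0$ on $\{y=0\}$ and $\beta_y=0$ on $\{y=1\}$,
\[
\int_\Sigma y^a|\nabla\xi|^2=\int_\Sigma y^a\nabla(z-\beta)\cdot\nabla\xi=0 .
\]
So $z\le\beta$, and we let $\e\to0$.

(ii) Take $\beta:=\sup_{\{y\ge\delta\}}|z|+\|g\|_\infty(\theta(\delta)-\theta)+\e b$, so that $z\le\beta$ on $\{y=\delta\}$. Let $\xi:=(z-\beta)^+$ for $y<\delta$ and $\xi:=0$ for $y\ge\delta$. Then
\[
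\int_\Sigma y^a|\nabla\xi|^2=\int_\Sigma y^a\nabla(z-\beta)\cdot\nabla\xi=\int_{\R^n}\big(g-\|g\|_\infty\big)\,\xi\le0 .
\]
So $z\le\beta$ for $y<\delta$. Let $\e\to0$, and repeat the argument for $-z$.
\end{proof}

\begin{proposition}\label{P:grad}
Let $v$ be a bounded solution of~\eqref{main}. Then $\nabla_xv$ is bounded and $u$ is Lipschitz. For every $e\in S^{n-1}$, the function $w:=\partial_ev$ belongs to $X$, has trace $\partial_eu$, and satisfies
\begin{equation}\label{lin}
Q(w,\xi)=0\qquad\text{for all }\xi\in X_c .
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ be the maximum of $|f'|$ on $[\inf v,\sup v]$, and fix $\delta\in(0,1)$ with $L\theta(\delta)\le\frac12$. After an even reflection across $\{y=1\}$, the interior gradient bound shows that $K:=\sup_{\{y\ge\delta\}}|\nabla v|$ is finite.

The quotient $z_h(x,y):=\big(v(x+he,y)-v(x,y)\big)/h$ has flux $c_h\,z_h(\cdot,0)$, where
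\[
c_h(x):=\int_0^1f'\big((1-s)u(x)+s\,u(x+he)\big)\,ds,\qquad |c_h|\le L .
\]
Lemma~\ref{L:max}(ii) gives $\sup|z_h|\le K+\frac12\sup|z_h|$, that is, $|z_h|\le2K$. This proves the first claim, and it follows that $c_h\to f'(u)$ uniformly as $h\to0$.

By~\eqref{cacc}, the functions $z_h$ are bounded in each $H^1(C_R,y^a)$. Hence they converge weakly there to $w$, and their traces converge weakly in $L^2(B_R)$ to the trace of $w$, which is therefore $\partial_eu$. In the limit, the equation for $z_h$ becomes~\eqref{lin}.
\end{proof}

\section{Proof of Theorem~\ref{T:stable}}\label{S:stable}

We first check, with the usual test function, that the class of stable solutions contains the monotone ones.

\begin{lemma}\label{L:stable}
Let $v$ be a bounded solution whose trace is monotone in the direction $e$. Then $\partial_ev>0$ in $\Sigma$, and $v$ is stable.
\end{lemma}

\begin{proof}
Let $w:=\partial_ev$. Lemma~\ref{L:max}(i), applied to $-w$, gives $w\ge0$. As $w\not\equiv0$, the strong maximum principle gives $w>0$ in $\Sigma$. For $\xi\in X_c$, testing~\eqref{lin} with $\xi^2/(w+\e)$ yields
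\begin{equation}\label{picone}
\int_\Sigma y^a|\nabla\xi|^2-\int_{\R^n}f'(u)\,\frac{w}{w+\e}\,\xi^2
=\int_\Sigma y^a\Big|\nabla\xi-\frac{\xi\,\nabla w}{w+\e}\Big|^2\ge0 .
\end{equation}
The left-hand side stays bounded as $\e\to0$. Choosing $\xi=1$ on $C_R$, we find that $\int_{C_R}y^a|\nabla\log w|^2<\infty$ for all $R$. So, for a.e.~$x$, the function $\log w(x,\cdot)$ is bounded on $(0,1)$, and $w(x,0)>0$. Now $\e\to0$ in~\eqref{picone} gives $Q(\xi,\xi)\ge0$ for every $\xi\in X_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stable}]
For $n=2$, condition~\eqref{growth} holds because $\nabla_xv$ is bounded.

Assume~\eqref{growth}, fix $e\in S^{n-1}$ and let $w:=\partial_ev$. For $k\ge1$, let $\zeta_k(x)$ be equal to $1$ in $B_{2^k}$, to $2-\frac1k\log_2|x|$ in $B_{4^k}\setminus B_{2^k}$, and to $0$ elsewhere. Testing~\eqref{lin} with $w^+\zeta_k^2$ gives
\[
Q(\zeta_kw^+,\zeta_kw^+)=\int_\Sigma y^a(w^+)^2|\nabla\zeta_k|^2\le\frac Ck,
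\]
since by~\eqref{growth} each of the $k$ dyadic annuli contributes at most $C/k^2$.

Let $\xi\in C_0^\infty(\Sigma)$, and take $k$ so large that $\zeta_k=1$ near its support. The form $Q$ is nonnegative on $X_c$, so the Cauchy--Schwarz inequality gives
\[
\Big(\int_\Sigma y^a\nabla w^+\cdot\nabla\xi\Big)^2=Q(\zeta_kw^+,\xi)^2\le\frac Ck\,Q(\xi,\xi).
\]
Letting $k\to\infty$, we obtain $\mathrm{div}(y^a\nabla w^+)=0$ in $\Sigma$. By the strong maximum principle, either $w>0$ everywhere or $w\le0$ everywhere. The same holds for $-e$. Thus each derivative $\partial_ev$ is positive, negative or identically zero.

Fix $p\in\Sigma$ and choose $\omega\in S^{n-1}$ with $\nabla_xv(p)=|\nabla_xv(p)|\,\omega$. Evaluating at $p$, we conclude that $\partial_ev\equiv0$ for all $e\perp\omega$, and that $\partial_\omega v\ge0$.
\end{proof}

\section{The energy estimate for minimizers}\label{S:min}

From now on we use the cut-off $\eta_R(x):=\min\{1,(R+1-|x|)^+\}$, with $R\ge2$. It equals $1$ in $B_R$, vanishes outside $B_{R+1}$, and satisfies $\int_{\R^n}|\nabla\eta_R|\le CR^{n-1}$.

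\begin{proof}[Proof of Theorem~\ref{T:min}]
By~\eqref{cacc} with $z=v$, the integral of $y^a|\nabla v|^2$ over $B_1(x_0)\times(0,1)$ is bounded independently of $x_0$. Its integral over $C_{R+1}\setminus C_R$ is therefore at most $CR^{n-1}$.

Choose $\tau\in[\inf v,\sup v]$ with $G(\tau)=c_v$. The competitor $\widetilde v:=v+\eta_R(\tau-v)$ equals $\tau$ in $C_R$, and $|\nabla\widetilde v|\le|\nabla v|+C$. Using first $G(u)\ge c_v$ and then minimality, we get
\begin{align*}
\E_R(v)-c_v|B_R|&\le\E_{R+1}(v)-c_v|B_{R+1}|\\
&\le\E_{R+1}(\widetilde v)-c_v|B_{R+1}|\le CR^{n-1}.\qedhere
\end{align*}
\end{proof}

\section{The energy estimate for monotone solutions}\label{S:mono}

Let $v$ be a bounded solution with $\partial_ev\ge0$; the case $\partial_ev\equiv0$ is allowed here. We set $v^t(x,y):=v(x+te,y)$, with trace $u^t$, and define the \emph{limit profiles in the direction $e$} by
\[
\underline v:=\lim_{t\to-\infty}v^t,\qquad \overline v:=\lim_{t\to+\infty}v^t .
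\]
They are constant in the direction $e$, and $\underline v\le v\le\overline v$.

\begin{lemma}\label{L:limit}
These limits hold in $H^1(C_R,y^a)$ for every $R$, and $\underline v$, $\overline v$ are bounded solutions of~\eqref{main}. If $v$ is stable and $n\ge2$, they are stable solutions in dimension $n-1$.
\end{lemma}

\begin{proof}
Both $v^t$ and $u^t$ are bounded and monotone in $t$. Apply~\eqref{cacc} to $z=v^t-v^s$, which has flux $f(u^t)-f(u^s)$. By dominated convergence, the right-hand side tends to $0$ when $s,t\to+\infty$ or $s,t\to-\infty$. This proves the convergence in $H^1(C_R,y^a)$, so~\eqref{weak} and the stability inequality pass to the limit.

To lower the dimension, take $e=e_n$, write $x=(x',x_n)$, and fix $\phi\in C_0^\infty(\R)$ with $\phi\ge0$ and $\int\phi^2=1$. Use the test functions $\xi(x',y)\,\rho^{-1/2}\phi(x_n/\rho)$ for a limit profile. Equation~\eqref{weak} becomes the same equation in dimension $n-1$. The stability inequality becomes the one in dimension $n-1$ with an error $O(\rho^{-2})$, and we let $\rho\to\infty$.
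\end{proof}

We now come to the key step. Given $\chi\in C^1(\R)$, of any sign, let $G_\chi$ be a primitive of $\chi G'=-\chi f$, and define the weighted energy
\[
\F_R(v):=\frac12\int_\Sigma y^a\eta_R\,\chi(v)\,|\nabla v|^2+\int_{\R^n}\eta_R\,G_\chi(u).
\]

\begin{lemma}\label{L:slide}
Let $v$ be a bounded solution with $\partial_ev\ge0$. If $\chi$ is nondecreasing, then
\[
\F_R(\overline v)-CR^{n-1}\le\F_R(v)\le\F_R(\underline v)+CR^{n-1}\qquad\text{for all }R\ge2 .
\]
\end{lemma}

\begin{proof}
Let $w^t:=\partial_tv^t=\partial_ev^t\ge0$. Since $v,\partial_ev\in X$ and $u$ is Lipschitz, Fubini's theorem shows that $t\mapsto\F_R(v^t)$ is locally absolutely continuous, with derivative
\[
\int_\Sigma y^a\eta_R\Big(\frac12\chi'(v^t)\,w^t|\nabla v^t|^2+\chi(v^t)\,\nabla v^t\cdot\nabla w^t\Big)-\int_{\R^n}\eta_R\,\chi(u^t)f(u^t)\,w^t .
\]
By~\eqref{weak} for $v^t$, with the test function $\eta_R\,\chi(v^t)\,w^t\in X_c$, the last integral equals
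\[
\int_\Sigma y^a\Big(\eta_R\,\chi'(v^t)\,w^t|\nabla v^t|^2+\eta_R\,\chi(v^t)\,\nabla v^t\cdot\nabla w^t+\chi(v^t)\,w^t\,\nabla_xv^t\cdot\nabla\eta_R\Big).
\]
Subtracting, we obtain
\begin{equation}\label{derivative}
\frac{d}{dt}\F_R(v^t)=-\frac12\int_\Sigma y^a\eta_R\,\chi'(v^t)\,w^t|\nabla v^t|^2-\int_\Sigma y^a\chi(v^t)\,w^t\,\nabla_xv^t\cdot\nabla\eta_R .
\end{equation}
The first term on the right is nonpositive. In the second, $\chi(v^t)\nabla_xv^t$ is bounded by Proposition~\ref{P:grad}, and $w^t=\partial_tv^t\ge0$. Hence, for $s<t$,
\[
\F_R(v^t)-\F_R(v^s)\le C\int_\Sigma y^a\,(v^t-v^s)\,|\nabla\eta_R|\le CR^{n-1},
\]
with $C$ independent of $s$ and $t$. Take $s=0$ and $t\to+\infty$, and then $t=0$ and $s\to-\infty$. The weighted energies converge by Lemma~\ref{L:limit} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mono}]
By Lemmas~\ref{L:stable} and~\ref{L:limit}, the limit profiles $\underline v$ and $\overline v$ are bounded stable solutions in dimension $2$. By Theorem~\ref{T:stable}, each of them depends on a single horizontal variable and is nondecreasing in it. We can therefore slide each of them in its own direction, as a solution in $\R^3\times(0,1)$.

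Let $m$ be the lower limit profile of $\underline v$, and $M$ the upper limit profile of $\overline v$. These are solutions independent of $x$. They are therefore constants, because for such a solution $y^av_y$ is constant and vanishes at $y=1$. Clearly $m=\inf v$ and $M=\sup v$.

Let $\chi\in C^1(\R)$ be nondecreasing. Lemma~\ref{L:slide}, applied to $v$, $\overline v$ and $\underline v$, gives $\F_R(M)-CR^2\le\F_R(v)\le\F_R(m)+CR^2$, that is,
\begin{equation}\label{chain}
G_\chi(M)\int_{\R^3}\eta_R-CR^2\ \le\ \F_R(v)\ \le\ G_\chi(m)\int_{\R^3}\eta_R+CR^2 .
\end{equation}
We use this twice. First, divide by $\int_{\R^3}\eta_R\ge|B_R|$ and let $R\to\infty$. This gives
\[
\int_m^M\chi\,G'=G_\chi(M)-G_\chi(m)\le0 .
\]
Letting $\chi$ increase to the indicator function of $(s,+\infty)$, we find that $G(M)\le G(s)$ for every $s\in[m,M]$. In other words, $G(M)=c_v$.

Second, take $\chi\equiv-1$ and $G_\chi=-G$. The left inequality in~\eqref{chain} then reads
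\[
\frac12\int_\Sigma y^a\eta_R|\nabla v|^2+\int_{\R^3}\eta_R\,\big(G(u)-c_v\big)\le CR^2 .
\]
Both integrands are nonnegative and $\eta_R=1$ in $B_R$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In both cases $v$ is a bounded stable solution, by minimality or by Lemma~\ref{L:stable}. Since $G(u)\ge c_v$, Theorem~\ref{T:min} or Theorem~\ref{T:mono} gives~\eqref{growth}. The conclusion follows from Theorem~\ref{T:stable}.
\end{proof}

\end{document}
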